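\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of the limit theorem for branching diffusion
with localized branching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Koralov's limit theorem for
super-critical branching Brownian motion in $\R^d$ with a
compactly supported branching rate. Convergence follows from an
upper bound on the particle density, and the moments of the limit
are read off from a telescoping sum over the family tree. Neither
correlation functions nor pointwise asymptotics of the density are
needed. We also reprove the sub-critical and critical theorems.
\end{abstract}

\section{Introduction}

Place one particle at $x \in \R^d$. It performs a standard
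Brownian motion and, while at $y$, splits in two at the rate
$V(y) = \beta v(y)$. Here $\beta > 0$, and $v \geq 0$ is
continuous, compactly supported and not identically zero. The two
children start where their parent split and obey the same rule
independently. Let $n_t(U)$ count the particles in a set $U$ at
time $t$, and let $N_t = n_t(\R^d)$. Write
\[
L = L^\beta = \tfrac12 \Delta + \beta v,
\]
and let $\beta_{\rm cr}$ be the infimum of those $\beta$ for which
$L^\beta$ has a positive eigenvalue in $L^2(\R^d)$.

For $\beta > \beta_{\rm cr}$, let $\lambda$ be the largest
eigenvalue and $\psi$ the positive eigenfunction. The main theorem
of Koralov \cite[Theorem 4.4]{K} says that for every domain $U$,
bounded or not,
\begin{equation} \label{main}
e^{-\lambda t} n_t(U) \rightarrow \xi \int_U \varphi(y)\, dy,
\qquad \varphi = \psi \Big/ \int_{\R^d} \psi,
\end{equation}
in distribution, where the moments of $\xi$ are given by an
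explicit recursion and determine its law. The proof in \cite{K}
passes from resolvent estimates and contour integrals to the
asymptotics of all the correlation functions, and ends with the
method of moments.

Limit theorems of this type go back to Watanabe \cite{W} and to
Asmussen and Hering \cite{AH}. The general laws of large numbers
in \cite{CS}, \cite{EHK}, \cite{CRY} concern test functions
dominated by a multiple of $\psi$, which leaves out $U = \R^d$.
For the present model, Koralov and Molchanov \cite{KM} deduce
convergence in $L^2$ from the asymptotics of \cite{K}. Hebbar and
Koralov \cite{HK} treat bounded moving sets by means of global
asymptotics of the particle density, and identify the limit
through the evolution equations for its approximating moments.
Dean, Engl\"ander and Horton \cite{DEH} derive a result of the
same form from the moment asymptotics of \cite{GHK}. They assume
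that $e^{-\lambda t} \E_x N_t/\psi(x)$ converges uniformly in $x$,
which fails here because $N_t \geq 1$ and $\inf \psi = 0$.

All the proofs known to us that give both (\ref{main}) and the
moments of $\xi$ use pointwise asymptotics of the first moment and
a hierarchy of evolution equations for the higher ones. We
dispense with both. In place of the first we use an upper bound:
the particle density at $y$ is at most a constant times
$e^{\lambda t} \psi(y)$. This bound appears in \cite{HK} as a
consequence of the global asymptotics, but it follows directly
from the eigenvalue equation. In place of the second we work with
the limit itself. It is divided additively between the two
children at each branching, so its $n$-th power is a telescoping
sum over the branchings. The expectation of this sum is the
recursion for the moments. The terms are non-negative, so higher
moments need not be estimated beforehand.

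Several ingredients are classical. The martingale of Section
\ref{super} is that of \cite{W}. Comparing the population with its
conditional mean at an earlier time is the device of \cite{AH},
\cite{KLPP}, \cite{EHK}, \cite{CRY}. The comparison of $V$ with
$\psi$ is used in \cite{HK}. For Galton--Watson trees, the
division of the limit among the particles is known as the
branching measure (see \cite{Liu}), and moments of the limit were
computed from its self-similarity in \cite{Ha}. The telescoping
sum amounts to sorting $n$-tuples by their last common ancestor,
as in the many-to-few formulas of \cite{HR}.

Sections \ref{ident}--\ref{super} contain the whole proof of the
main theorem, with convergence in $L^1$ and for all Borel sets
$U$. Sections \ref{sub} and \ref{crit} are not needed for it. They
prove the two remaining theorems of \cite{K}, which concern the
final number of particles when $\beta \leq \beta_{\rm cr}$.

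\section{Sums over particles and branchings} \label{ident}

Let $X^1_t, \dots, X^{N_t}_t$ be the positions of the particles
and $\mathcal{F}_t$ the history up to time $t$. Let $\tau_j$ and
$z_j$ be the time and place of the $j$-th branching; sums over $j$
run over the branchings that occur. We write
$p_t(y) = (2\pi t)^{-d/2} e^{-|y|^2/2t}$ and
$\langle g, h \rangle = \int_{\R^d} gh$. The letter $A$ stands for
various finite constants depending only on $d$, $\beta$, $v$ and
on any subscripts shown.

We use the following standard properties of the process (see, for
example, \cite{En}). Given the history up to a fixed time, or up
to $\tau_j$, the living particles generate independent copies of
the process started from their positions. Since $V$ is bounded,
$N_t$ is dominated by a Yule process, so
$\sup_x \E_x N_t^n < \infty$ for fixed $t$ and $n$. For a bounded
or non-negative Borel function $g$, the Feynman--Kac formula reads
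\[
P_t g(x) := \E_x \sum_i g(X^i_t)
= \E_x \Big[ e^{\int_0^t V(B_s) ds} g(B_t) \Big],
\]
where $B$ is a Brownian motion, and $P_t = e^{tL}$ on $L^2(\R^d)$.
In particular,
\begin{equation} \label{heat}
p_t * g \leq P_t g \leq e^{t \max V} p_t * g
\qquad \text{for } g \geq 0.
\end{equation}
Finally, since a particle at $y$ splits at the rate $V(y)$,
\begin{equation} \label{rate}
\E_x \sum_j G(\tau_j, z_j)
= \int_0^\infty P_s \big( V G(s, \cdot) \big)(x)\, ds
\qquad \text{for } G \geq 0.
\end{equation}

We also need a deterministic identity. Suppose that each particle
carries a weight, constant during its life, and that the weight of
a parent is the sum of the weights of its children. Let $w$ be the
weight of the initial particle, $w^i_t$ the weights of the
particles alive at time $t$, and $a_j, b_j$ the weights of the
children born at $\tau_j$. Then for any function $F$,
\begin{equation} \label{tele}
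F(w) = \sum_i F(w^i_t)
+ \sum_{\tau_j \leq t} \big[ F(a_j + b_j) - F(a_j) - F(b_j) \big].
\end{equation}
Indeed, the right hand side equals $F(w)$ at $t = 0$ and does not
change at a branching.

\section{Properties of the semigroup} \label{semi}

By Weyl's theorem \cite[Section XIII.4]{RS}, the essential
spectrum of $L^\beta$ is $(-\infty, 0]$. Since $L^\beta$ is
increasing and continuous in $\beta$, we have $L^\beta \leq 0$ for
$\beta \leq \beta_{\rm cr}$, while for $\beta > \beta_{\rm cr}$
the top of the spectrum is an eigenvalue $\lambda > 0$. In this
section and the next, $\beta > \beta_{\rm cr}$ and
$Q_t = e^{-\lambda t} P_t$. The operators $Q_t$ are self-adjoint
contractions of $L^2(\R^d)$.

We recall why $\lambda$ is simple. If a real eigenfunction
$h = Q_1 h$ took both signs, then (\ref{heat}) would give
$|h| < Q_1 |h|$ almost everywhere, which is impossible for a
contraction. So $h$ has one sign, and it vanishes nowhere by
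(\ref{heat}). Two such functions cannot be orthogonal.

Let $\psi > 0$ be the eigenfunction with
$\langle \psi, \psi \rangle = 1$, defined at every point by
$\psi = Q_1 \psi$. Then $Q_t \psi = \psi$ everywhere. By
(\ref{heat}), $\psi$ is bounded, and it is continuous as the
uniform limit of $p_t * \psi$ when $t \downarrow 0$. By symmetry
and monotone convergence,
\begin{equation} \label{inv}
\langle Q_t g, \psi \rangle = \langle g, \psi \rangle
\qquad \text{for } g \geq 0.
\end{equation}

\begin{lemma} \label{bound}
(a) $Q_t g(x) \leq A_x \langle g, \psi \rangle$ for $g \geq 0$ and
$t \geq 1$.

(b) $V \leq A \psi$, and $\E_x N_t \leq A e^{\lambda t}$ for all
$x$ and $t$.
\end{lemma}
\begin{proof}
The inequality $|y-z|^2 \leq 2|y-x|^2 + 2|x-z|^2$ gives
$p_2(y-z) \geq p_1(y-x) p_1(x-z)$. Hence, by (\ref{heat}),
\[
\psi(y) = Q_2 \psi(y) \geq e^{-2\lambda}\, p_1(y-x)\, (p_1 * \psi)(x),
\]
that is, $p_1(\cdot - x) \leq A_x \psi$. Now (\ref{heat}) and
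(\ref{inv}) yield
\[
Q_t g(x) = Q_1 Q_{t-1} g(x)
\leq A_x \langle Q_{t-1} g, \psi \rangle
= A_x \langle g, \psi \rangle.
\]
Since $V$ has compact support, it is bounded by a multiple of
$p_1$, and so by a multiple of $\psi$. Each branching adds one
particle, so (\ref{rate}) gives
\[
\E_x N_t = 1 + \int_0^t P_s V(x)\, ds
\leq 1 + A \psi(x) \int_0^t e^{\lambda s} ds. \qedhere
\]
\end{proof}

\begin{lemma} \label{mix}
The function $\psi$ is integrable, and for each bounded Borel
function $g$,
\[
\varepsilon_r(g) := \big\langle\, |Q_r g - \langle g, \psi \rangle
\psi|\, ,\, \psi \big\rangle \rightarrow 0
\qquad \text{as } r \rightarrow \infty.
\]
\end{lemma}
\begin{proof}
For $h \in L^2(\R^d)$, the spectral theorem gives
$Q_r h \rightarrow \langle h, \psi \rangle \psi$ in $L^2(\R^d)$,
and therefore $\varepsilon_r(h) \rightarrow 0$. Let $D$ be a ball.
Since $Q_r 1_D \leq A$ by Lemma~\ref{bound}(b), we get
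$\psi \int_D \psi \leq A$ in the limit, so $\psi$ is integrable.
By (\ref{inv}),
$\varepsilon_r(g) \leq \varepsilon_r(g 1_D) + 2 \int_{D^c} |g| \psi$.
Let $r \rightarrow \infty$ and then $D \uparrow \R^d$.
\end{proof}

\section{The super-critical case} \label{super}

Put $Y_t(g) = e^{-\lambda t} \sum_i g(X^i_t)$, so that
$\E_x Y_t(g) = Q_t g(x)$.

\begin{lemma} \label{conv}
The process $Y_t(\psi)$ is a martingale that converges almost
surely and in $L^2$ to a limit $W$ with $\E_x W = \psi(x)$ and
$\E_x W^2 \leq A$. For each bounded Borel function $g$, we have
$Y_t(g) \rightarrow \langle g, \psi \rangle W$ in $L^1$.
\end{lemma}
\begin{proof}
Given $\mathcal{F}_t$, the variable $Y_{t+r}(g)$ has mean
$Y_t(Q_r g)$ and is a sum of $N_t$ independent terms, each with
variance at most
$e^{-2\lambda t} \sup |g|^2 \sup_y \E_y N_r^2$. By
Lemma~\ref{bound}(b),
\begin{equation} \label{lag}
\E_x \big( Y_{t+r}(g) - Y_t(Q_r g) \big)^2
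\leq A_{r,g}\, e^{-\lambda t}.
\end{equation}
As $Q_r \psi = \psi$, the process $Y_t(\psi)$ is a martingale.
Summing (\ref{lag}) over integer $t$, with $r = 1$ and $g = \psi$,
shows that it is bounded in $L^2$ uniformly in $x$. This proves
the first statement. With $c = \langle g, \psi \rangle$, we have
\[
\E_x |Y_{t+r}(g) - cW| \leq \E_x |Y_{t+r}(g) - Y_t(Q_r g)|
+ Q_t |Q_r g - c\psi|(x) + |c|\, \E_x |Y_t(\psi) - W|.
\]
As $t \rightarrow \infty$, the first and third terms tend to zero.
The second is at most $A_x \varepsilon_r(g)$ by
Lemma~\ref{bound}(a), and this is arbitrarily small for large $r$
by Lemma~\ref{mix}.
\end{proof}

As in \cite{K}, define $f_1 = \psi$ and
\begin{equation} \label{rec}
f_n = \sum_{k=1}^{n-1} \binom{n}{k} \int_0^\infty e^{-n \lambda s}
P_s (V f_k f_{n-k})\, ds, \qquad n \geq 2.
\end{equation}

\begin{lemma} \label{mom}
Let $K = \max (V\psi)/\lambda$. For all $x$ and $n \geq 1$,
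\[
\E_x W^n = f_n(x) \leq n!\, K^{n-1} \psi(x).
\]
\end{lemma}
\begin{proof}
Give each particle the weight
$\lim_{T \rightarrow \infty} e^{-\lambda T} \sum \psi(X^i_T)$,
where the sum is over its descendants alive at time $T$ (a
particle counts as its own descendant). These countably many
limits exist almost surely by Lemma~\ref{conv}. They add up as
required in (\ref{tele}), and the initial particle has weight $W$.
Given the history up to time $s$, where $s$ is fixed or equal to
$\tau_j$, the weights of the living particles are independent, and
that of a particle at $y$ is distributed as $e^{-\lambda s} W$
under $\mathrm{P}_y$. Thus
\[
\E_x \sum_i (w^i_t)^2 \leq A e^{-2\lambda t}\, \E_x N_t \rightarrow 0.
\]
For $n \geq 2$ it follows that
$\sum_i (w^i_t)^n \leq W^{n-2} \sum_i (w^i_t)^2 \rightarrow 0$ in
probability. Letting $t \rightarrow \infty$ in (\ref{tele}) with
$F(a) = a^n$, we obtain
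\[
W^n = \sum_j \sum_{k=1}^{n-1} \binom{n}{k} a_j^k\, b_j^{n-k}
\qquad \text{almost surely}.
\]
Let $m_k(y) = \E_y W^k \in (0, \infty]$. Given the history up to
$\tau_j$, the product $a_j^k b_j^{n-k}$ has mean
$e^{-n \lambda \tau_j} m_k(z_j) m_{n-k}(z_j)$. Taking expectations
and using (\ref{rate}), we see that the functions $m_n$ satisfy
(\ref{rec}). Since $m_1 = \psi$, we have $m_n = f_n$ for all $n$.

The inequality is proved by induction. If it holds for indices
less than $n$, then
$\binom{n}{k} V f_k f_{n-k} \leq n!\, K^{n-1} \lambda \psi$. There
are $n-1$ terms in (\ref{rec}), and
$\int_0^\infty e^{-n\lambda s} P_s (\lambda \psi)\, ds = \psi/(n-1)$.
\end{proof}

\begin{theorem} \label{thm}
Let $\beta > \beta_{\rm cr}$, $\xi = W \int_{\R^d} \psi$ and
$\varphi = \psi / \int_{\R^d} \psi$. For each starting point $x$
and each Borel set $U \subseteq \R^d$,
\[
\lim_{t \rightarrow \infty} e^{-\lambda t} n_t(U)
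= \xi \int_U \varphi(y)\, dy
\]
in $L^1(\mathrm{P}_x)$, and hence in distribution. The moments of
$\xi$ are $\E_x \xi^n = (\int_{\R^d} \psi)^n f_n(x)$, and no other
distribution has these moments.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{conv} with $g = 1_U$. Lemma~\ref{mom} gives the
moments and shows that the series $\sum_n \theta^n \E_x \xi^n/n!$
has a positive radius of convergence. A distribution with this
property is determined by its moments \cite[Theorem 30.1]{Bi}.
\end{proof}

\noindent {\bf Remark 1.} The convergence holds in every $L^p$,
$p < \infty$, so the moments converge too. It is enough to bound
$e^{-\lambda t} N_t$ in $L^n(\mathrm{P}_x)$ for each integer
$n \geq 2$. A branching increases $N^n$ by at most $2^n N^{n-1}$,
and by Lemma~\ref{bound}(b) the total branching rate at time $s$
is at most $A e^{\lambda s} Y_s(\psi)$. Since $N_s \leq N_t$ for
$s \leq t$ and $\|Y_s(\psi)\|_n \leq \|W\|_n$, H\"older's
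inequality gives
\[
\|N_t\|_n^n \leq 1 + A_n \int_0^t e^{\lambda s}\,
\E_x \big[ N_s^{n-1} Y_s(\psi) \big] ds
\leq 1 + A_n e^{\lambda t} \|N_t\|_n^{n-1} \|W\|_n.
\]
Now divide by $\|N_t\|_n^{n-1} \in [1, \infty)$.

\medskip
\noindent {\bf Remark 2.} If the process starts with finitely many
particles, then (\ref{main}) holds with $\xi$ equal to the sum of
the independent limits of their families.

\section{The sub-critical case} \label{sub}

Here $d \geq 3$ and $0 < \beta < \beta_{\rm cr}$. Let
$\zeta = \lim_{t \rightarrow \infty} N_t$, which exists in
$[1, \infty]$ by monotonicity, and let
$J(g) = \int_0^\infty P_s g\, ds$ for $g \geq 0$.

\begin{lemma} \label{green}
The function $J(V)$ is bounded.
\end{lemma}
\begin{proof}
With $\delta = 1 - \beta/\beta_{\rm cr}$, we have
$L = (1-\delta) L^{\beta_{\rm cr}} + \delta \Delta/2 \leq \delta \Delta/2$.
Inversion reverses the order of positive operators, so
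$(\varepsilon - L)^{-1} \leq (\varepsilon - \delta \Delta/2)^{-1}$
for $\varepsilon > 0$. Evaluating both quadratic forms at
$h_x = p_1(\cdot - x)$ and letting $\varepsilon \downarrow 0$, we
get
\[
\int_0^\infty \langle h_x, P_s h_x \rangle\, ds
\leq \int_0^\infty p_{2 + \delta s}(0)\, ds < \infty.
\]
By (\ref{heat}), the bound $V \leq A h_0$, and the positive
semi-definiteness of $P_s$,
\[
P_{s+1} V(x) \leq A \langle h_x, P_s h_0 \rangle
\leq A \big( \langle h_x, P_s h_x \rangle
+ \langle h_0, P_s h_0 \rangle \big).
\]
Integrate in $s$, and note that $P_s V \leq A$ for $s \leq 1$.
\end{proof}

Define $g_1 = 1 + J(V)$ and
$g_n = \sum_{k=1}^{n-1} \binom{n}{k} J(V g_k g_{n-k})$ for
$n \geq 2$. These functions are bounded, by Lemma~\ref{green} and
induction. They are the functions called $f_n$ in
\cite[Section 5]{K}, since
$J(V) = \lim_{\varepsilon \downarrow 0} (\varepsilon - L)^{-1} V$.

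\begin{theorem}
For each $x$, the limit $\zeta$ is almost surely finite, and
$\E_x \zeta^n = \sum_{k=1}^n S(n,k) g_k(x)$, where $S(n,k)$ are
the Stirling numbers of the second kind.
\end{theorem}
\begin{proof}
By (\ref{rate}), $\E_x \zeta = g_1(x) < \infty$. Let the weight of
a particle be the final number of its living descendants. After
the last branching, all the living particles have weight one.
Apply (\ref{tele}) to $F(a) = (a)_n = a(a-1) \cdots (a-n+1)$,
where $n \geq 2$. Since $F(1) = 0$, Vandermonde's identity gives
\[
(\zeta)_n = \sum_j \sum_{k=1}^{n-1} \binom{n}{k} (a_j)_k\, (b_j)_{n-k}.
\]
Taking expectations as in Lemma~\ref{mom}, we find that
$\E_x (\zeta)_n = g_n(x)$. Finally,
$a^n = \sum_{k=1}^n S(n,k) (a)_k$.
\end{proof}

\section{The critical case} \label{crit}

Now let $d \geq 3$ and $\beta = \beta_{\rm cr}$. The next theorem
is \cite[Theorem 6.2]{K} and is closely related to the local
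extinction criterion of \cite{EK}. The last step of our proof is a
form of the Birman--Schwinger argument. We do not revisit the
divergence of $\E_x N_t$, which \cite{K} deduces from earlier
work.

\begin{theorem}
For each $x$, the limit $\zeta = \lim_{t \rightarrow \infty} N_t$
satisfies $\mathrm{P}_x(\zeta = \infty) = 0$.
\end{theorem}
\begin{proof}
Let $q(x) = \mathrm{P}_x(\zeta = \infty)$ and
$u = \int_0^\infty p_s * (Vq)\, ds$. The function $u$ is bounded
because $d \geq 3$. Following the first child at each branching,
we trace a Brownian path $B$. Given $B$, the second children
appear according to a Poisson process with intensity $V(B_s) ds$
and start independent families. By transience there are finitely
many of these families, so $\zeta = \infty$ exactly when one of
them is infinite. Thus
\[
q(x) = \E_x (1 - e^{-I}), \qquad
I = \int_0^\infty (Vq)(B_s)\, ds, \qquad \E_x I = u(x).
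\]
If $Vq = 0$ almost everywhere, then $u \equiv 0$ and
$q \equiv 0$. Otherwise $u > 0$ everywhere, and then $q < u$
everywhere, since $1 - e^{-a} < a$ for $a > 0$. On the other hand,
for $u_\varepsilon = (\varepsilon - \Delta/2)^{-1}(Vq)$ the
inequality $L \leq 0$ gives
\[
\langle V u_\varepsilon, u_\varepsilon \rangle
\leq \langle (\varepsilon - \Delta/2) u_\varepsilon, u_\varepsilon \rangle
= \langle Vq, u_\varepsilon \rangle.
\]
As $\varepsilon \downarrow 0$ we have $u_\varepsilon \uparrow u$,
so $\int V u (u - q) \leq 0$. This contradicts $0 \leq q < u$.
\end{proof}

\end{document}
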